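\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ii}{\mathfrak i}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dp}{\Delta^+}
\newcommand{\Qc}{\check Q}
\newcommand{\rc}{\check\rho}
\DeclareMathOperator{\hgt}{ht}

\title[$ad$-nilpotent ideals: a short proof]
{$ad$-Nilpotent ideals of a Borel subalgebra:\\
a short proof of the Cellini--Papi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cellini and Papi proved that the $ad$-nilpotent ideals of a Borel subalgebra
of a simple Lie algebra correspond to the Weyl group orbits in
$\Qc/(h+1)\Qc$, and counted the ideals in this way. We give a short
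self-contained proof, which also expresses the bijection by a closed formula.
A single inner product argument yields both injectivity and surjectivity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple complex Lie algebra $\g$ of rank $n$ and a Borel subalgebra
$\bb=\h\oplus\n$, where $\h$ is a Cartan subalgebra and
$\n=\bigoplus_{\alpha\in\Dp}\g_\alpha$ is the sum of the positive root
spaces. An ideal of $\bb$ is \emph{$ad$-nilpotent} when it lies in $\n$.
Write $\I$ for the set of these ideals. Being $\h$-stable, each of them is a
sum of root spaces.

Starting from Peterson's enumeration of the abelian ideals, Cellini and Papi
encoded $\I$ in the affine Weyl group \cite{CP1} and then put it in bijection
with the orbits of the Weyl group on a finite torus \cite[Theorem 1]{CP2}.
We reprove their theorem, in the following explicit form.

Let $W$ be the Weyl group, $h$ its Coxeter number, $e_1,\dots,e_n$ its
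exponents, and $\Qc$ the lattice spanned by the coroots $\check\alpha$. For
$\ii\in\I$ put $\ii^0=\n$, $\ii^1=\ii$ and $\ii^{k+1}=[\ii,\ii^k]$ for
$k\ge1$. For $\alpha\in\Dp$ let $\hgt(\alpha)$ be the height of $\alpha$, and
let $d_\ii(\alpha)$ be the largest $k$ with $\g_\alpha\subseteq\ii^k$.

\begin{theorem}\label{main}
The map
\[
\ii\longmapsto\sum_{\alpha\in\Dp}\bigl(\hgt(\alpha)-d_\ii(\alpha)\bigr)\check\alpha
\]
induces a bijection from $\I$ onto the set of $W$-orbits in $\Qc/(h+1)\Qc$.
Moreover
\begin{equation}\label{count}
|\I|=\frac1{|W|}\prod_{i=1}^n(h+e_i+1).
\end{equation}
\end{theorem}

The earlier proofs known to us have two main steps, and we shorten both.

The first step matches ideals with certain alcoves. One shows that the
integers $d_\ii(\alpha)$ are the coordinates of an alcove, and then, by a
separate argument, characterizes the resulting alcoves by their walls. In
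\cite{CP1} this rests on the description of inversion sets as finite biclosed
sets. Sommers \cite{So}, whose account is the shortest we know, uses Shi's
inequalities for alcoves \cite{S1}, a lemma on reordering sums of roots, and
the weak order; see also \cite{At2}. We need none of these tools, because we
never verify that given integers define an alcove. We choose an alcove by
minimality, and Lemma~\ref{key} identifies it. The same lemma gives uniqueness.

The second step moves a simplex onto the dilated fundamental alcove. In
\cite{CP2} this uses the extended affine Weyl group, results of Iwahori and
Matsumoto, and a check on the prime divisors of the index of connection; the
required group element is then listed type by type. Thiel and Williams
describe that element uniformly (\cite{T}, \cite[Theorem 4.2]{TW}). We replace
it by the translation by $h\rc$, where $\rc$ is the half sum of the positive
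coroots. This suffices because every alcove, and not only the fundamental one,
gives a fundamental domain.

The number of orbits is due to Haiman \cite[Theorem 7.4.4]{Ha} and is quoted
in \cite{CP2}. We include a short proof, so that the only results we assume
are textbook facts on roots and alcoves and the Shephard--Todd identity. The
proof of the bijection involves no case distinction; the orbit count treats
type $A_{2m}$ separately.

The intermediate objects are not new. The alcoves we use are the dominant
minimal alcoves of Shi \cite{S2}, the simplex is the one in \cite{CP2}, and
Proposition~\ref{alcoves} is in substance the result of \cite{CP1}. The inner
product argument in Lemma~\ref{key} is close to those of Panyushev
\cite[Theorem 2.2 and Lemma 2.3]{P} and Sommers \cite[Lemma 3.1]{So}.
Panyushev uses it to find the generators of an ideal, taking the bijection of
\cite{CP1} as known. Our observation is that an argument of this kind proves
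the bijection itself. Identity \eqref{centre} below is a form of the familiar
formula for the sum of an inversion set, which Kostant used for alcoves in
\cite{Ko}. Two other lines of work are related. Athanasiadis \cite{At1} proves
\eqref{count} without a bijection, through the characteristic polynomial of
the Catalan arrangement. Minimal elements of Shi regions are treated for all
Coxeter groups in \cite{DFHM} and \cite{PY}; there one starts from a region,
whereas here we must also show that every ideal comes from one.

Section 2 collects the standard facts we need, and Section 3 contains the
proof. Section 4 derives the correspondences with antichains and with regions.
Section 5 works out types $A_2$ and $B_2$.

\section{Notation and preliminaries}

The facts on root systems and alcoves recalled here can be found in
\cite[VI, \S\S1--2]{B} and \cite[Chapter 4]{Hu}.

Let $V$ be the real span of the root system $\Delta$, with a $W$-invariant
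inner product, and let $\check\alpha=2\alpha/(\alpha,\alpha)$. The simple roots
are $\alpha_1,\dots,\alpha_n$ and the highest root is $\theta$. We have
$\hgt(\alpha)=(\rc,\alpha)$, $\hgt(\theta)=h-1$, $|\Delta|=nh$, and
$\rc-v\rc\in\Qc$ for all $v\in W$. If $\alpha$, $\beta$ and $\alpha+\beta$ are
roots, then $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$. For
$\alpha,\beta\in\Delta$,
\begin{equation}\label{roots}
(\alpha,\beta)<0\Rightarrow\alpha+\beta\in\Delta\cup\{0\},\qquad
(\alpha,\beta)>0\Rightarrow\alpha-\beta\in\Delta\cup\{0\}.
\end{equation}
We also have
\begin{equation}\label{casimir}
\sum_{\alpha\in\Dp}(x,\alpha)\check\alpha=hx\qquad(x\in V).
\end{equation}
Indeed, the left side is a self-adjoint operator commuting with $W$, hence a
scalar, and its trace is $2|\Dp|=nh$. In particular
$h\rc=\sum_{\alpha\in\Dp}\hgt(\alpha)\check\alpha$ lies in $\Qc$.

An \emph{affine root} is a function $x\mapsto(x,\alpha)-k$ on $V$, with
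$\alpha\in\Delta$ and $k\in\Z$; we write it as $\alpha-k$. The inner product of
two affine functions means that of their linear parts. The \emph{alcoves} are
the connected components of the set where no affine root vanishes. The
fundamental alcove is
\[
C_1=\{x\in V\mid (x,\alpha_i)>0\text{ for all }i,\ (x,\theta)<1\}.
\]
Every alcove equals $v(\sigma+C_1)$ for a unique pair
$(v,\sigma)\in W\times\Qc$. The closure of any alcove meets each orbit of
$W\ltimes\Qc$ in $V$ exactly once.

For an alcove $A$ and $\alpha\in\Delta$, let $k_\alpha=k_\alpha(A)$ be the
integer with $k_\alpha<(x,\alpha)<k_\alpha+1$ for $x\in A$. These integers
determine $A$, and $k_{-\alpha}=-k_\alpha-1$. The alcove is \emph{dominant} if
$k_\alpha\ge0$ for all $\alpha\in\Dp$. Put
\[
\hat\alpha=\alpha-k_\alpha(A),\qquad P(A)=\{\hat\alpha\mid\alpha\in\Delta\}.
\]
Thus $P(A)$ consists of the affine roots whose value at one, and then at every,
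point of $A$ lies in $(0,1)$. If $A$ is dominant, then $\hat\alpha(0)\le0$
exactly when $\alpha\in\Dp$.

The \emph{walls} of $A$ are the $n+1$ elements of $P(A)$ that vanish on a facet
of $A$. The walls of $C_1$ are $\alpha_1,\dots,\alpha_n$ and $1-\theta$. A
\emph{floor} is a wall that is negative at $0$. We use two properties of walls.
\begin{itemize}
\item[(W1)] Every element of $P(A)$ is a sum of walls, with repetitions allowed.
\item[(W2)] Passing from $A$ to the adjacent alcove across a wall $\hat\gamma$
lowers $k_\gamma$ by one and leaves $k_\alpha$ unchanged for
$\alpha\ne\pm\gamma$.
\end{itemize}
It is enough to check (W1) for $C_1$, where $P(C_1)$ consists of the functions
$\alpha$ and $1-\alpha=(1-\theta)+(\theta-\alpha)$ with $\alpha\in\Dp$.
Property (W2) says that adjacent alcoves are separated by only one hyperplane.

\section{Proof of Theorem 1}

Borrowing a term from \cite{P}, we call an alcove \emph{admissible} if it is
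dominant and each of its walls takes a value $\ge-1$ at $0$. Its floors are
then of the form $\gamma-1$ with $\gamma\in\Dp$.

\begin{lemma}\label{key}
Let $A$ be admissible, and suppose that $\ii\in\I$ contains $\g_\gamma$ for
every floor $\gamma-1$ of $A$. Then $\g_\alpha\subseteq\ii^{k_\alpha(A)}$ for
all $\alpha\in\Dp$.
\end{lemma}

\begin{proof}
Call an element of $P(A)$ \emph{basic} if it is a floor or vanishes at $0$. The
claim is clear when $\hat\alpha$ is basic. Fix $x\in A$ and use induction on
$\hat\alpha(x)$. We may assume that $a=\hat\alpha$ is not basic, so that
$a(0)\le-1$. By (W1) we can write
\[
a=b_1+\dots+b_r+c_1+\dots+c_s,
\]
where all terms are in $P(A)$, each $b_i$ is basic, and each $c_j(0)\ge1$. Take
such an expression with the fewest terms. Then $r\ge1$ and $r+s\ge2$. A
nonempty subsum has an integer value at $0$ and a value in $(0,1)$ at $x$. So
its linear part is nonzero, and the subsum lies in $P(A)$ if that linear part
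is a root.

If $(b_i,c_j)<0$, then $b_i+c_j\in P(A)$ by \eqref{roots}. Its value at $0$ is
nonnegative, so it could replace the two terms $b_i$ and $c_j$, against
minimality. Hence $(b_i,c_j)\ge0$ for all $i,j$, and $b=b_1+\dots+b_r$
satisfies
\[
(a,b)\ge(b,b)>0 .
\]
Choose $i$ with $(a,b_i)>0$. By \eqref{roots} the subsum $a-b_i$ lies in
$P(A)$, and its value at $0$ is at most $0$. Thus $b_i=\hat\gamma$ and
$a-b_i=\hat\beta$ with $\beta,\gamma\in\Dp$. Here $\alpha=\beta+\gamma$,
$k_\alpha=k_\beta+k_\gamma$ and $k_\gamma\in\{0,1\}$. The induction hypothesis
applies to $\beta$, and every $\ii^k$ is an ideal of $\bb$, so
\[
\g_\alpha=[\g_\gamma,\g_\beta]\subseteq[\ii^{k_\gamma},\ii^{k_\beta}]
\subseteq\ii^{k_\alpha}.\qedhere
\]
\end{proof}

For a dominant alcove $A$, let $\ii(A)$ be the sum of the $\g_\alpha$ with
$k_\alpha(A)\ge1$, that is, with $(x,\alpha)>1$ for $x\in A$. Positive roots
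are positive on $A$, so $\ii(A)\in\I$. Only roots with $(x,\alpha)>k$ can occur
in $\ii(A)^k$, so
\begin{equation}\label{easy}
d_{\ii(A)}(\alpha)\le k_\alpha(A)\qquad(\alpha\in\Dp).
\end{equation}

\begin{proposition}\label{alcoves}
The map $A\mapsto\ii(A)$ is a bijection from the admissible alcoves onto $\I$.
If $A$ is admissible, then $k_\alpha(A)=d_{\ii(A)}(\alpha)$ for all
$\alpha\in\Dp$.
\end{proposition}

\begin{proof}
If $A$ is admissible, Lemma~\ref{key} applied to $\ii(A)$ gives equality in
\eqref{easy}. In particular $\ii(A)$ determines $A$.

Now let $\ii\in\I$. There are dominant alcoves $A$ with $\ii\subseteq\ii(A)$,
for instance $\rc+C_1$. Choose one for which $\sum_{\alpha\in\Dp}k_\alpha(A)$
is least, and let $\hat\gamma$ be any floor of it. By (W2), the alcove $A'$
across $\hat\gamma$ is dominant and has a smaller sum, so
$\ii\not\subseteq\ii(A')$. Among the positive roots only $\gamma$ has changed
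its coordinate, so $k_\gamma(A)=1$ and $\g_\gamma\subseteq\ii$. Therefore $A$
is admissible, and Lemma~\ref{key} gives $\ii(A)\subseteq\ii$. Hence
$\ii(A)=\ii$.
\end{proof}

From now on put $p=h+1$, and for an alcove $A$ put
\[
\xi(A)=\sum_{\alpha\in\Dp}\bigl(\hgt(\alpha)-k_\alpha(A)\bigr)\check\alpha\in\Qc .
\]

\begin{proposition}\label{torus}
The map $\xi$ induces a bijection from the admissible alcoves onto the
$W$-orbits in $\Qc/p\Qc$.
\end{proposition}

\begin{proof}
For each $\sigma\in\Qc$ exactly one $v\in W$ makes $A=v(\sigma+C_1)$ dominant,
so the dominant alcoves are parametrized by $\sigma\in\Qc$. At $0$ the walls of
$A$ take the values $-(\sigma,\alpha_i)$ and $1+(\sigma,\theta)$. Thus $A$ is
admissible if and only if $(\sigma,\alpha_i)\le1$ for all $i$ and
$(\sigma,\theta)\ge-2$. These inequalities say that
$\rc-\sigma\in p\,\overline C_1$, or equivalently that
\[
\sigma+h\rc\in F:=p\,(\rc-\overline C_1).
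\]
The map $y\mapsto\rc-y$ permutes the zero sets of the affine roots, so
$\rc-C_1$ is an alcove. Hence $F$ meets each orbit of $W\ltimes p\Qc$ exactly
once. Since $h\rc\in\Qc$, it follows that $A\mapsto\sigma+h\rc$ induces a
bijection from the admissible alcoves onto the $W$-orbits in $\Qc/p\Qc$.

It remains to see that $\xi(A)$ gives the same orbit. The vector
$(k_\alpha+\frac12)\check\alpha$ does not change when $\alpha$ is replaced by
$-\alpha$, so its sum over $\Dp$ equals its sum over $v\Dp$. As
$k_{v\beta}=(\sigma,\beta)$ for $\beta\in\Dp$, identity \eqref{casimir} gives
\begin{equation}\label{centre}
\sum_{\alpha\in\Dp}\bigl(k_\alpha+\tfrac12\bigr)\check\alpha=v(h\sigma+\rc).
\end{equation}
Therefore
\[
\xi(A)=p\rc-v(h\sigma+\rc)=v(\sigma+h\rc)+p\,(\rc-v\rc-v\sigma),
\]
and the last term lies in $p\Qc$.
\end{proof}

Write $V^w$ for the fixed space of $w\in W$.

\begin{lemma}\label{fixed}
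Each $w\in W$ has exactly $p^{\dim V^w}$ fixed points in $\Qc/p\Qc$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is even. For $m\in\Z$ let $\langle m\rangle$ be the
integer in $[-h/2,h/2]$ congruent to $m$ modulo $p$, so that
$\langle-m\rangle=-\langle m\rangle$. The formula
\[
\mu\longmapsto-\sum_{\alpha\in\Dp}\langle(\mu,\alpha)\rangle\,\check\alpha
\]
defines a map $\Qc/p\Qc\to\Qc$. It commutes with $W$, because each summand is
even in $\alpha$. By \eqref{casimir}, the image of $\mu$ is congruent to
$-h\mu\equiv\mu$ modulo $p\Qc$. So the classes fixed by $w$ are exactly those
that meet the lattice $L=\Qc\cap V^w$. This lattice has rank $\dim V^w$ and
$L\cap p\Qc=pL$, which proves the claim.

The number $h$ is odd only in type $A_n$ with $n$ even. Then $W$ is the
symmetric group on $h$ letters, and $\Qc/p\Qc$ is the subgroup of $(\Z/p)^h$
with coordinate sum zero. As $h$ is prime to $p$, the constant vectors form a
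complement. A permutation $w$ with $c$ cycles fixes $p^c$ vectors of
$(\Z/p)^h$, hence $p^{c-1}$ elements of $\Qc/p\Qc$, and $c-1=\dim V^w$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition~\ref{alcoves}, the map in the theorem sends $\ii(A)$ to $\xi(A)$
for each admissible $A$. Propositions~\ref{alcoves} and~\ref{torus} therefore
show that it induces a bijection. By Burnside's lemma and Lemma~\ref{fixed},
the number of orbits is $|W|^{-1}\sum_{w\in W}p^{\dim V^w}$. Formula
\eqref{count} follows on setting $t=p$ in the Shephard--Todd identity
\cite{ST}, \cite{Sol}
\[
\sum_{w\in W}t^{\dim V^w}=\prod_{i=1}^n(t+e_i).\qedhere
\]
\end{proof}

The proof also gives the inverse map. Represent an orbit by its point
$\mu\in\Qc\cap F$, and let $x$ be the dominant $W$-conjugate of
$\mu-h\rc+\rc/h$. Since $\rc/h\in C_1$, the point $x$ lies in the corresponding
admissible alcove. The ideal is the sum of the $\g_\alpha$ with $(x,\alpha)>1$.

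\begin{remark}
This is the same bijection as in \cite{CP2}. By Proposition~\ref{alcoves}, the
alcove $v(\sigma+C_1)$ of an ideal is the one used there. That paper sends the
ideal to a $W$-conjugate of $\sigma-\rc+p\omega$, for a coweight $\omega$ with
$p\omega-\rc\in\Qc$. Since $h\omega\in\Qc$ by \eqref{casimir}, we get
$\omega-\rc\in\Qc$. Hence $\sigma-\rc+p\omega\equiv\sigma+h\rc$ modulo $p\Qc$.
\end{remark}

\section{The other bijections}

Two known correspondences follow at once from Section 3. For $\ii\in\I$ let
$\Phi_\ii$ be its set of roots and $A_\ii$ its admissible alcove.

\medskip\noindent\textbf{(1)} \emph{Antichains of the root poset.}
The sets $\Phi_\ii$ are the upper sets of $\Dp$ in its usual partial order, and
they correspond to antichains by taking minimal elements. The antichain of
$\ii$ consists of the roots $\gamma$ such that $\gamma-1$ is a floor of $A_\ii$
(compare \cite[Theorem 2.2]{P} and \cite{So}). Indeed, apply Lemma~\ref{key} to
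the ideal generated by the root spaces of the floors. It shows that this ideal
is $\ii$, so every minimal root of $\Phi_\ii$ comes from a floor. Conversely,
crossing a floor $\gamma-1$ shows that $\Phi_\ii\setminus\{\gamma\}$ is again an
upper set, so $\gamma$ is minimal.

\medskip\noindent\textbf{(2)} \emph{Dominant regions of the Catalan arrangement.}
This arrangement consists of the hyperplanes $(x,\alpha)=-1,0,1$ with
$\alpha\in\Dp$. For $\ii\in\I$ put
\[
R_\ii=\{x\in V\mid (x,\alpha)>1\text{ on }\Phi_\ii,\quad
0<(x,\alpha)<1\text{ on }\Dp\setminus\Phi_\ii\}.
\]
This set contains $A_\ii$, so it is nonempty and is a region. Any region in the
dominant chamber contains an alcove $A$, and so equals $R_{\ii(A)}$. This
recovers Shi's bijection between ideals and dominant regions
\cite[Theorem 1.4]{S3}. By \eqref{easy} and Proposition~\ref{alcoves}, every
alcove $A\subseteq R_\ii$ has $k_\alpha(A)\ge k_\alpha(A_\ii)$ for all
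$\alpha\in\Dp$. So $A_\ii$ is the minimal alcove of $R_\ii$ in the sense of
\cite{S2}.

\section{Examples}

In type $A_2$ we have $p=4$, and we identify roots with coroots. The roots
$\alpha_1,\alpha_2,\theta$ have heights $1,1,2$, and $d_\ii$ is listed in this
order. The last column gives the representative of the orbit in
$4\overline C_1$.
\[
\begin{array}{l|c|c|c}
\text{antichain}&d_\ii&\xi(A_\ii)&\text{orbit}\\ \hline
\emptyset&(0,0,0)&3\theta&\theta\\
\{\theta\}&(0,0,1)&2\theta&2\theta\\
\{\alpha_1\}&(1,0,1)&\alpha_1+2\alpha_2&\alpha_1+2\alpha_2\\
\{\alpha_2\}&(0,1,1)&2\alpha_1+\alpha_2&2\alpha_1+\alpha_2\\
\{\alpha_1,\alpha_2\}&(1,1,2)&0&0
\end{array}
\]

In type $B_2$ we have $p=5$. Take $\alpha_1=(1,-1)$ and $\alpha_2=(0,1)$ in
$\mathbb R^2$. The roots $\alpha_1,\alpha_2,\alpha_1+\alpha_2,\theta$ have
heights $1,1,2,3$ and coroots $(1,-1)$, $(0,2)$, $(2,0)$, $(1,1)$. Here
$\Qc/5\Qc\cong(\Z/5)^2$, with $W$ acting by signed permutations. The orbits are
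therefore represented by the six pairs $(a,b)$ with $2\ge a\ge b\ge0$.
\[
\begin{array}{l|c|c|c}
\text{antichain}&d_\ii&\xi(A_\ii)&\text{orbit}\\ \hline
\emptyset&(0,0,0,0)&(8,4)&(2,1)\\
\{\theta\}&(0,0,0,1)&(7,3)&(2,2)\\
\{\alpha_1+\alpha_2\}&(0,0,1,1)&(5,3)&(2,0)\\
\{\alpha_1\}&(1,0,1,1)&(4,4)&(1,1)\\
\{\alpha_2\}&(0,1,1,2)&(4,0)&(1,0)\\
\{\alpha_1,\alpha_2\}&(1,1,2,3)&(0,0)&(0,0)
\end{array}
\]
In both types the orbits agree with those in \cite[\S5]{CP2}.

\begin{thebibliography}{DFHM}

\bibitem[At1]{At1} C. A. Athanasiadis, \emph{Generalized Catalan numbers, Weyl
groups and arrangements of hyperplanes}, Bull. London Math. Soc. \textbf{36}
(2004), 294--302.

\bibitem[At2]{At2} C. A. Athanasiadis, \emph{On a refinement of the generalized
Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. \textbf{357} (2005),
179--196.

\bibitem[B]{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres
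IV--VI}, Hermann, Paris, 1968.

\bibitem[CP1]{CP1} P. Cellini and P. Papi, \emph{$ad$-nilpotent ideals of a
Borel subalgebra}, J. Algebra \textbf{225} (2000), 130--141.

\bibitem[CP2]{CP2} P. Cellini and P. Papi, \emph{$ad$-nilpotent ideals of a
Borel subalgebra II}, J. Algebra \textbf{258} (2002), 112--121;
arXiv:math/0106057.

\bibitem[DFHM]{DFHM} M. Dyer, S. Fishel, C. Hohlweg and A. Mark, \emph{Shi
arrangements and low elements in Coxeter groups}, arXiv:2303.16569.

\bibitem[Ha]{Ha} M. Haiman, \emph{Conjectures on the quotient ring by diagonal
invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem[Ko]{Ko} B. Kostant, \emph{Powers of the Euler product and commutative
subalgebras of a Lie algebra}, Invent. Math. \textbf{158} (2004), 181--226.

\bibitem[P]{P} D. I. Panyushev, \emph{$ad$-nilpotent ideals of a Borel
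subalgebra: generators and duality}, J. Algebra \textbf{274} (2004), 822--846;
arXiv:math/0303107.

\bibitem[PY]{PY} P. Przytycki and Y. Yau, \emph{A pair of Garside shadows},
arXiv:2310.06267.

\bibitem[ST]{ST} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection
groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[S1]{S1} J.-Y. Shi, \emph{Alcoves corresponding to an affine Weyl
group}, J. London Math. Soc. (2) \textbf{35} (1987), 42--55.

\bibitem[S2]{S2} J.-Y. Shi, \emph{Sign types corresponding to an affine Weyl
group}, J. London Math. Soc. (2) \textbf{35} (1987), 56--74.

\bibitem[S3]{S3} J.-Y. Shi, \emph{The number of $\oplus$-sign types}, Quart. J.
Math. Oxford \textbf{48} (1997), 93--105.

\bibitem[Sol]{Sol} L. Solomon, \emph{Invariants of finite reflection groups},
Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[So]{So} E. Sommers, \emph{$B$-stable ideals in the nilradical of a
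Borel subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472;
arXiv:math/0303182.

\bibitem[T]{T} M. Thiel, \emph{From Anderson to zeta}, arXiv:1504.07363.

\bibitem[TW]{TW} M. Thiel and N. Williams, \emph{Strange expectations},
arXiv:1508.05293.

\end{thebibliography}

\end{document}
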